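\documentclass[12pt]{article}
\usepackage{amssymb}
\title{On meromorphic functions with only real zeros, $1$-points and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\R{\mathbf{R}}
\def\bR{\mathbf{\overline{R}}}
\def\H{\mathbf{H}}
\def\C{\mathbf{C}}
\def\U{\mathbf{U}}
\def\bC{\mathbf{\overline{C}}}
\def\Ima{\mathrm{Im}\,}
\def\Rea{\mathrm{Re}\,}
\newcommand{\head}[1]{\par\vspace{.1in}\noindent{\bf #1}}
\newcommand{\gap}{\par\vspace{.1in}}
\begin{document}
\maketitle
\begin{abstract}
We parametrize all real meromorphic functions in the plane which take
the values $0,1,\infty$ only on the real line. Nothing is assumed about
the singular values; the case when they lie in $\{0,1,\infty\}$ is a recent
theorem of Eremenko. The proof gives a necessary and sufficient condition
for parabolic type. We also find all orders in which the zeros, $1$-points
and poles of such a function can follow each other, and show that every
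function of the class is a limit of its rational members.

2010 MSC class.: 30D30, 30F20. Keywords: meromorphic function, net,
modular function, conformal type, free product.
\end{abstract}

Put $P=\{0,1,\infty\}$. We denote by $F$ the set of non-constant functions
$f$, meromorphic in $\C$, such that
\begin{equation}\label{1}
f(\overline z)=\overline{f(z)}
\end{equation}
and
\begin{equation}\label{2}
f^{-1}(P)\subset\R.
\end{equation}
Eremenko \cite{Er} studied the subclass $A\subset F$ singled out by the
condition that
\begin{equation}\label{3}
\mbox{all critical and asymptotic values of $f$ belong to $P$.}
\end{equation}
His main theorem parametrizes $A$ by certain planar trees. From it he
obtained a sufficient condition for parabolic type and an approximation
theorem. Interest in these classes comes from a question of Nevanlinna on
functions omitting three values in a half-plane \cite{EKS}: the
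counterexamples found in \cite{HZ} and \cite{T} belong to $A$.

\head{Remark.} Little is lost by assuming (\ref{1}). The functions which
satisfy (\ref{2}) but not (\ref{1}) are elementary, and they are known
explicitly \cite{BE}.
\gap

Condition (\ref{3}) is a strong restriction. For example, the functions
$$2\cos z,\qquad \tan z,\qquad z+\tan z$$
are in $F\backslash A$, and the last one has infinitely many critical values.
The entire functions in $F$ were parametrized by Marchenko and
Ostrovskii \cite{MO}.

Our purpose is to remove (\ref{3}) altogether. Theorem 1 puts the whole
class $F$ in bijection with certain labeled planar graphs, whose faces carry
explicit free parameters. It rests on a criterion of parabolic type
(Theorem 2) which is necessary and sufficient, and which fails if three
values are replaced by two. Theorem 3 tells which sequences of zeros,
$1$-points and poles occur; the answer is given in terms of the group
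$\langle a,b\,|\,a^3=b^3=1\rangle$. Theorem 4 is an approximation theorem
of Laguerre--P\'olya type for $F$.

The use of the modular function comes from \cite{HZ}, \cite{T}, \cite{Er},
and the use of Lindel\"of's theorem from \cite{Er}. In those papers $f$ is
the composition of the modular function with a univalent function, and is
constructed by the Riemann mapping theorem. For $f\in F$ the inner factor can
have infinite valence, and a different argument is needed (Lemma 4).
Describing a real function by the preimage of the real line is a standard
method, see \cite{V}, \cite{EG}. For rational functions, the gluing
construction of Section 3 is that of \cite{NSV}, \cite{Or}.

\head{1. Nets and their decorations.}
\gap

Let $\H$ be the upper half-plane, $X=\H\cup\R$, and $\bR=\R\cup\{\infty\}$.
We regard $\bR$ as an oriented circle, and the word ``monotone'' for
maps into $\bR$ is understood locally and strictly.

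We consider locally finite graphs $N$, embedded as closed sets,
$\R\subset N\subset X$. An edge is an open arc, each end of which is a vertex
or tends to $\infty$. The {\em faces} are the components of $X\backslash N$.

\head{Definition.} {\em A {\em net} is such a graph together with a
continuous map $\lambda:N\to\bR$ having the following properties.

(N1) $\lambda$ maps each edge homeomorphically onto an interval of
$\bR\backslash P$. We orient the edges so that $\lambda$ increases.

(N2) The faces can be given signs so that a face on the left of an edge is
always positive, and a face on the right of an edge is always negative.

(N3) The vertices where $\lambda\in P$, which we call {\em marked}, are real.
The other vertices have degree at least $3$.

(N4) Each face is bounded by one simple curve, which is either closed or
tends to $\infty$ in both directions. If this curve is not closed and has
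only finitely many marked vertices, then the limits of $\lambda$ at its two
ends are equal.}
\gap

Up to a homeomorphism, $\lambda$ is just a system of labels, placed at the
vertices and at the infinite ends of the oriented edges. By (N2), $\lambda$ is
monotone on the boundary of a face $D$. The number of turns that it makes
around $\bR$ is the {\em degree} of $D$, a positive integer or $\infty$.

A {\em decoration} of a face $D$ of sign $\pm$ is a pair $(g,\beta)$.
Here $g$ is a real meromorphic function in $\C$ with $\pm\Ima g>0$ in $\H$,
and $\beta$ is an orientation-preserving homeomorphism onto $\partial D$ such
that $g=\lambda\circ\beta$. The domain of $\beta$ is $\bR$ if $D$ is bounded,
and $\R$ otherwise. We identify $(g,\beta)$ with $(g\circ m,\beta\circ m)$
when $m$ is a conformal automorphism of $\H$ preserving the domain of $\beta$.

By Chebotarev's theorem \cite[Chap. VII]{Le}, the real meromorphic functions
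mapping $\H$ into itself are exactly the non-constant functions
\begin{equation}\label{4}
h(z)=\alpha z+\alpha_0+\sum_k c_k\left(\frac{1}{x_k-z}-\frac{x_k}{1+x_k^2}
\right),\qquad \sum_k\frac{c_k}{1+x_k^2}<\infty,
\end{equation}
where $\alpha\geq0$, $\alpha_0\in\R$, $c_k>0$, and $(x_k)$ is an increasing
real sequence without finite limit points. This allows us to list all
decorations.

\head{Lemma 1.} {\em Let $D$ be a face of a net.

(i) If the sequence of marked vertices on $\partial D$ is infinite in both
directions, then the decorations of $D$ are given by $g=\pm h$, where $h$ is
any function (\ref{4}) with $k$ running over the points of $\partial D$ at
which $\lambda=\infty$.

(ii) Otherwise, let $c$ be the limit of $\lambda$ at an end of $\partial D$
with finitely many marked vertices. (For bounded $D$, fix the point
$\beta(\infty)$ and let $c$ be the value of $\lambda$ there.) Fix a real
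linear-fractional $\ell$ with $\ell(\H)=\pm\H$ and $\ell(0)=c$. Then the
decorations of $D$ are given by
\begin{equation}\label{5}
g(z)=\ell\left(\sum_k\frac{c_k}{x_k-z}\right),\qquad
\sum_k\frac{c_k}{1+|x_k|}<\infty,
\end{equation}
where $k$ runs over the points of $\partial D$ at which
$\lambda=\ell(\infty)$, and $c_k,x_k$ are otherwise as in (\ref{4}).

In both cases $\beta$ is determined by sending $x_k$ to the point $k$, and
the parameters are unique up to an increasing affine change of $z$.}
\gap

{\em Proof.} In case (i), $g$ has the stated form by Chebotarev's theorem.
In case (ii), $h=\ell^{-1}\circ g$ has the form (\ref{4}), has no poles near
one end of $\R$, and tends to $0$ at this end. By monotone convergence this is
equivalent to (\ref{5}).

Conversely, take $g$ of the stated form. Then $g$ on $\R$ and $\lambda$ on
$\partial D$ are monotone in the same direction, the points where they equal
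$\infty$, respectively $\ell(\infty)$, are matched in order, and at an end
with finitely many turns both tend to $c$. So there is exactly one suitable
$\beta$. $\Box$
\gap

Thus every face can be decorated, and a face of finite degree $d$ carries
$2d-2$ real parameters. A {\em decorated net} is a net with a decoration
chosen for each face; the choices are independent. Two decorated nets are
{\em equivalent} if an orientation-preserving homeomorphism $\chi$ of $X$ maps
the first graph onto the second, preserves $\lambda$, and turns each decoration
$(g,\beta)$ into the decoration $(g,\chi\circ\beta)$ of the image face.

\head{2. The faces of a function.}
\gap

In this section $f$ is a non-constant meromorphic function in
$B=\{z:|z|<R\}$, where $0<R\leq\infty$, which satisfies (\ref{1}) and
(\ref{2}). Boundaries are taken with respect to $B$. The set
$N_f=f^{-1}(\bR)\cap X$ is a graph, locally finite in $B$. Its vertices are
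the points of $M=f^{-1}(P)$, called marked, and the critical points lying on
$N_f$. Its faces are the components of $(B\cap\H)\backslash N_f$, and the sign
of a face is the sign of $\Ima f$ in it.

Let $\U$ be the unit disk and $\mu:\U\to\bC\backslash P$ the modular function.
The set $\mu^{-1}(\bR)$ consists of disjoint hyperbolic geodesics, the
{\em Farey arcs}, which cut $\U$ into ideal triangles. The Euclidean diameters
of any sequence of distinct Farey arcs tend to $0$. For a Farey arc $C$ we put
$u_C=\Ima L_C$, where $L_C$ is an automorphism of $\U$ sending $C$ to $(-1,1)$.
This is a bounded harmonic function, and each triangle is defined by three
inequalities of the form $\pm u_C>0$.

The set $(B\cap X)\backslash M$ is simply connected, so on this set
$$f=\mu\circ\phi,$$
where $\phi$ is continuous, $|\phi|<1$, and $\phi$ is holomorphic in
$B\cap\H$. It maps each face into a triangle, and each connected subset of
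$N_f\backslash M$ into a Farey arc.

We need two classical facts on non-constant bounded holomorphic functions.
In $\H$, such a function cannot have different limits along two curves tending
to $\infty$ (Lindel\"of). In a disk, and hence in a half-plane or a half-disk,
it has non-tangential limits almost everywhere on the boundary, and each value
is such a limit only on a set of measure zero (Fatou, F. and M. Riesz).

\head{Lemma 2.} {\em Each component of the boundary of a face is a simple
curve, which is either closed or leaves every compact subset of $B$ in both
directions. The function $f$ is monotone on it.}
\gap

{\em Proof.} Near a point $v\in N_f$, the graph divides $X$ into sectors of
alternating signs, and $f$ is monotone along the boundary of each sector.
So it is enough to show that a face $D$ cannot contain two sectors at $v$.
If it does, there is a Jordan curve in $D\cup\{v\}$ passing through both, and
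the interior of this curve lies in $\H$ and meets $N_f$. The three bounded
harmonic functions $\pm u_C\circ\phi$ associated with the triangle containing
$\phi(D)$ are positive on the curve, except at $v$. By the maximum principle
they are positive inside it. So the interior does not meet $N_f$, a
contradiction. $\Box$
\gap

We call a face $D$ {\em regular} if some conformal map $\psi_D:\H\to D$ extends
to a homeomorphism of $\H\cup\bR$ or of $\H\cup\R$ onto $D\cup\partial D$.
In this case
$$g_D=f\circ\psi_D$$
extends by reflection to a meromorphic function in $\C$, and $\pm g_D$ has the
form (\ref{4}).

\head{Lemma 3.} {\em If $R=\infty$ then all faces are regular.}
\gap

{\em Proof.} Let $L$ be a component of $\partial D$. We claim that $L$ contains
a marked point. If not, $\phi$ maps $L$ monotonically into a Farey arc. So $L$
is not closed, and $\phi$ has different limits at its two ends. After moving
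these ends slightly into $\H$, we contradict Lindel\"of's theorem.

Suppose that $\partial D$ has two components $L_1,L_2$. Join marked points
$x_1\in L_1$ and $x_2\in L_2$ by a crosscut $\tau$ of $D$. Since $x_1,x_2$ are
real, $\overline\tau$ divides $X$ into two parts, one of them bounded. The
curve $L_1$ meets $\overline\tau$ only at $x_1$, and passes there from one part
to the other. This is impossible both for a closed curve and for a curve with
two unbounded ends.

So $\partial D$ is connected, $D$ is a Jordan region in $\bC$, and
Carath\'eodory's theorem applies. For unbounded $D$ we take
$\psi_D(\infty)=\infty$. $\Box$
\gap

The converse is the key step. Its proof is a variant of the classical argument
with Koebe arcs.

\head{Lemma 4.} {\em If all faces are regular then $R=\infty$.}
\gap

{\em Proof.} Suppose that $R=1$. By a {\em side} we mean a component of
$\partial D\backslash M$, where $D$ is a face. A function (\ref{4}) has a real
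pole or a real zero, so $\partial D$ contains a marked point. Since
$\partial D$ is connected, {\em every side has a real endpoint}. The function
$\phi$ maps each side homeomorphically onto an open subarc of a Farey arc.
An edge belongs to at most two sides, so a compact subset of $B$ meets only
finitely many sides.

Let $W$ consist of the endpoints of $\phi(s)$ for all sides $s$, and of the
limits of the functions $\phi\circ\psi_D$ along curves in $\H$ tending to
$\infty$. By Lindel\"of's theorem each face gives at most one such limit, so
$W$ is countable. Therefore there is a point $\zeta$ on the open upper
semicircle at which $\phi$ has a radial limit $w\notin W$.

No final part of the radius $[0,\zeta)$ lies in one face $D$. Indeed, by
regularity its preimage under $\psi_D$ would tend to $\infty$, and we would
have $w\in W$. So the radius meets some sides $s_k$ at points $z_k\to\zeta$.
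No side $s$ occurs infinitely often among the $s_k$, for otherwise $w$ would be
an endpoint of $\phi(s)$. Hence
$$\inf\{|z|:z\in s_k\}\to1.$$
Passing to a subsequence, we may assume that the $s_k$ have real endpoints
tending to $1$; the case of $-1$ is the same. Let $\Gamma$ be the open arc of
the semicircle between $1$ and $\zeta$. For every $\eta\in\Gamma$ and all large
$k$, the side $s_k$ meets the radius $[0,\eta)$, and the points of intersection
tend to $\eta$.

Let $C_k$ be the Farey arc containing $\phi(s_k)$. We may assume that the $C_k$
are all distinct or all equal. In the first case their diameters tend to $0$,
and $\phi(z_k)\to w$. So the radial limit of $\phi$ equals $w$ almost
everywhere on $\Gamma$, which is impossible.

In the second case, $C_k=C$, the non-constant bounded harmonic function
$u=u_C\circ\phi$ vanishes on all $s_k$. So its radial limits are $0$ almost
everywhere on $\Gamma$. Then $u$ tends to $0$ at all points of $\Gamma$, and
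extends harmonically across $\Gamma$. Its normal derivative is different from
zero at some $\eta\in\Gamma$, and so $u$ has no zeros on $[0,\eta)$ near
$\eta$. This contradicts the fact that $s_k$ meets this radius arbitrarily
close to $\eta$. $\Box$

\head{3. The net corresponding to $f$ and the main result.}
\gap

Let $f\in F$. The graph $N_f$ with $\lambda=f$ clearly satisfies (N1)--(N3),
and the first part of (N4) follows from Lemma 3. If $\partial D$ has finitely
many marked vertices, then $g_D$ is rational by (\ref{4}), which gives the
second part of (N4). The function $g_D$ and the boundary values of $\psi_D$
form a decoration of $D$. This is {\em the decorated net of $f$}.

Two functions in $F$ will be called equivalent if they differ by an increasing
real affine change of the independent variable.

\head{Theorem 1.} {\em Assigning to a function its decorated net is a
bijection between the equivalence classes of functions in $F$ and the
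equivalence classes of all decorated nets.}
\gap

We use the following standard consequence of Sto\"{\i}low's theorem and the
uniformization theorem.
\gap

\noindent
(U) {\em Let $p:\C\to\bC$ be a continuous map with discrete fibers, which
commutes with conjugation and is an orientation-preserving local homeomorphism
outside a closed discrete set. Then $p=f\circ\psi$, where $\psi$ is an
orientation-preserving homeomorphism onto a disk $\{|z|<R\}$, $R\leq\infty$,
which commutes with conjugation and maps $\H$ into $\H$, and $f$ is a real
meromorphic function in this disk. The same holds for $p:\bC\to\bC$, with
$\psi:\bC\to\bC$ and $f$ rational.}
\gap

{\em Proof of Theorem 1.} 1. Let a decorated net be given. For a face $D$ with
decoration $(g,\beta)$, use the Schoenflies theorem to extend $\beta$ to a
homeomorphism $\Psi_D$ of $\H\cup\bR$ or $\H\cup\R$ onto $D\cup\partial D$.
Put $p=g\circ\Psi_D^{-1}$ on $D\cup\partial D$. These maps agree with $\lambda$
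on $N$, so they define a continuous map of $X$, and we extend it to $\C$ by
symmetry.

A function (\ref{4}) has no real critical points, and the two banks of an edge
are sent to opposite half-planes. So $p$ is an orientation-preserving local
homeomorphism, except at the vertices, at the points corresponding to critical
points of the functions $g$, and at their mirror images. Thus (U) applies, and
$p=f\circ\psi$. By (N1) and (N3), $f$ satisfies (\ref{2}).

The faces of $f$ are the regions $\psi(D)$. Since
$f\circ(\psi\circ\Psi_D)=g$, the homeomorphism $\psi\circ\Psi_D$ is conformal
in $\H$. So all faces are regular, and $R=\infty$ by Lemma 4. Hence $f\in F$,
and $\psi$ is an equivalence between the given decorated net and that of $f$.
\gap

2. Equivalent functions evidently have equivalent decorated nets. Conversely,
let $\chi$ be an equivalence between the decorated nets of $f$ and $\tilde f$.
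For each face $D$ of $f$ we can normalize the conformal map
$\tilde\psi_{\chi(D)}$ so that
$$\tilde f\circ\tilde\psi_{\chi(D)}=f\circ\psi_D\quad\mbox{in }\H,\qquad
\tilde\psi_{\chi(D)}=\chi\circ\psi_D\quad\mbox{on }\R.$$
The maps $\tilde\psi_{\chi(D)}\circ\psi_D^{-1}$ and their reflections fit
together to a homeomorphism $m$ of $\C$ with $f=\tilde f\circ m$. This equation
shows that $m$ is holomorphic. So $m$ is affine, and it preserves $\H$. $\Box$
\gap

The function $f$ has no non-real singular values exactly when it maps every
face conformally onto a half-plane. A face of degree $1$ has only one
decoration, so we obtain

\head{Corollary 1.} {\em The classes of functions in $F$ whose singular values
lie in $\bR$ correspond bijectively to the classes of nets with all faces of
degree $1$.}
\gap

Such a transcendental function belongs to $A$ if and only if every edge is
mapped onto a whole component of $\bR\backslash P$. Then no continuous
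parameters remain, and the net is described by its dual tree. This is the tree
of \cite[Theorem 1]{Er}, where one also factors out the reflection
$z\mapsto-z$ and the permutations of $P$.

\head{4. Conformal type and line complexes.}
\gap

By (U), an open simply connected symmetric surface spread over the sphere is
given by a real meromorphic function in a disk $\{|z|<R\}$. The surface is
parabolic if $R=\infty$.

\head{Theorem 2.} {\em Suppose that all points of such a surface over
$0,1,\infty$ lie on the axis of symmetry. Then the surface is parabolic if and
only if all faces are regular. If the set of asymptotic values is at most
countable, then it is parabolic if and only if every face has connected
boundary.}
\gap

{\em Proof.} The first statement combines Lemmas 3 and 4. A regular face has
connected boundary. Conversely, let $\partial D$ be connected. If it is a
closed curve, then $D$ is regular. Otherwise, by Lemma 2 and the boundary
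correspondence theorem, a conformal map $\psi:\H\to D$ extends to a
homeomorphism $\H\cup I\to D\cup\partial D$, where $I$ is an open arc of $\bR$.
If $\bR\backslash I$ is one point, then $D$ is regular. If it is a
non-degenerate arc, then $f\circ\psi$, whose values lie in a half-plane, has
uncountably many different non-tangential limits on this arc. Each of them is
an asymptotic value of $f$, contrary to the assumption. $\Box$
\gap

So in the second case the type depends only on the topology of the graph $N_f$.
For general surfaces with real singular values the preimage of $\bR$ does not
determine the type \cite{GM}.

Now let the singular values lie in a finite set $E$, where
$P\subset E\subset\bR$, and consider the line complex \cite{GO} with base curve
$\bR$. Its vertices correspond to the faces of $N_f$ and their mirror images.
The boundary of such a face is a copy of $\bR$ with one point removed for each
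unbounded region of the complex adjacent to the corresponding vertex. This gives

\head{Corollary 2.} {\em Consider an infinite symmetric line complex of any
degree, in which all bounded regions labeled $0,1,\infty$ meet the axis of
symmetry. The surface is parabolic if and only if each vertex is adjacent to at
most one unbounded region.}
\gap

The parabolic complexes of \cite[Section 4]{Er} are those with $E=P$.

\head{Example.} {\em Theorem 2 fails if only the zeros and poles are assumed
real.} Take circles $|z|=r_k$, with $r_k$ increasing to $1$, and surround them
by disjoint closed round annuli $A_k\subset\U$. Let $B_k$ be a closed disk
centered at $0$ which contains $A_1,\ldots,A_{k-1}$ and does not meet $A_k$,
and let $I_k$ be a closed real interval between $B_k$ and $A_k$. By Runge's
theorem, real linear combinations of the fractions $1/(z-s)$,
$s\in I_k\cup[2,3]$, approximate on $B_k\cup A_k$ any real function holomorphic
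near this set. Also
$$\left(1+\frac{c}{n(z-s)}\right)^n\to\exp\frac{c}{z-s},\qquad n\to\infty,$$
and for real $c$ and large $n$ the left side has a real holomorphic logarithm
near each $A_j$. So we can choose inductively finite products $q_k$ of such
factors, with $q_k$ as close to $1$ on $B_k$, and $q_1\cdots q_k$ as close to
$\exp((-1)^kz)$ on $A_k$, as we wish.

If the errors are small enough, $f=\prod q_k$ is a real meromorphic function in
$\U$ with real zeros and poles, which is so close to $\exp((-1)^kz)$ in $C^1$
on $|z|=r_k$ that $(-1)^k\Ima f>0$ on the open upper half of this circle. Then
all faces are relatively compact in $\U$. The maximum principle for $\arg f$,
used as in Lemma 2, shows that they are Jordan regions. So all faces are
regular, while $R=1$.

\head{5. The order of zeros, $1$-points and poles.}
\gap

Let $f\in F$. At a marked point of multiplicity $m$ there are $m$ sectors
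in $\H$. We read them from left to right, and write the letter $a$ for a
positive sector and $b$ for a negative one. The result is a {\em block}, that
is, a finite non-empty alternating sequence of letters. In particular, a simple
point gives $a$ if $f$ increases there, and $b$ if $f$ decreases.

A {\em word} is a non-empty sequence of blocks, which can be finite, or
infinite in one or both directions. The marked points of $f$, in their natural
order, give {\em the word of $f$}. For rational $f$ we can also read around
$\bR$, including the block at $\infty$ if $f(\infty)\in P$; this gives its
{\em cyclic word}.

Number the intervals $J_0=(0,1)$, $J_1=(1,+\infty)$, $J_2=(-\infty,0)$
modulo $3$. A letter $a$ means a passage from $J_i$ to $J_{i+1}$, and a letter
$b$ a passage from $J_i$ to $J_{i-1}$. So the word records the sequence of
zeros, $1$-points and poles with their multiplicities, up to a cyclic
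permutation of the three values. These permutations are realized by the
iterates of $f\mapsto1/(1-f)$.

Let
$$G=\langle a,b\,|\,a^3=b^3=1\rangle.$$
Each element of $G$ is the product of a unique sequence of letters containing
neither $aaa$ nor $bbb$. This normal form is reached by deleting such triples
in any order. A {\em segment} of a word is a set of consecutive letters; it may
begin or end inside a block. We call a finite segment {\em admissible} if its
product in $G$ is $1$ or an alternating product of $a^2$ and $b^2$.

\head{Theorem 3.} {\em A word is the word of a function in $F$ if and only if
each of its finite segments is contained in an admissible segment. A cyclic
word is the cyclic word of a rational function in $F$ if and only if its
product in $G$ is $1$.}
\gap

For example, the doubly infinite periodic word with period $a^mb^n$, $m,n\geq1$,
occurs if and only if $3$ divides $mn$ or $m\equiv n\equiv2\pmod 3$. Taking
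$m=2$, $n=1$, we see that the periodic pattern of three simple zeros, three
simple $1$-points and three simple poles is impossible in $F$.

For real rational functions in general, the realizability of an arrangement of
real roots is known to be equivalent to the existence of a suitable graph; see
\cite{Or} and \cite[Section 4]{Br}. The second statement of Theorem 3 decides
this question when all roots are real.
\gap

{\em Proof.} 1. {\em Necessity.} Each letter of the word of $f$ belongs to a
face, and each face has letters, all of them equal. The {\em span} of a face is
the smallest segment containing its letters. A crosscut joining two letters of
a face cuts off a bounded part of $X$. So any other face with a letter between
these two is bounded, and has all its letters between them. In particular, two
spans are either nested or disjoint, and spans of unbounded faces are maximal.

A face of finite degree $d$ has $3d$ letters, unless it is unbounded and
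$g_D(\infty)\in P$. In this last case it has $3d-1$ letters, and we call it
{\em special}. By induction on the length, the letters between two consecutive
letters of a face have product $1$. So a finite span has product $a^2$ or $b^2$
if the face is special, and product $1$ otherwise.

Suppose that some span is not contained in a maximal one. Then there is an
infinite chain of spans of bounded faces, each extending the previous one in
both directions. They exhaust the word and have product $1$, as required.

Otherwise the word is a concatenation of maximal spans. An infinite span can
only be the first or the last one, and it is exhausted by finite segments with
product $1$ which contain its end letter, if it has one. So it remains to show
that the signs of the special faces alternate.

Let $D,D'$ be unbounded faces with no unbounded face between them. In each of
them draw a simple curve from a letter to $\infty$. Every other face which
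meets the region between these curves has all its letters between the two
starting letters. So there are finitely many such faces, and they are bounded.
It follows that $\partial D$ and $\partial D'$ have a common unbounded arc.
Hence $D$ and $D'$ have opposite signs, and if $D$ is special and $D'$ has
finite degree, then $D'$ is special too. An unbounded face lying between two
special faces has finite degree. Thus the special faces are consecutive among
the unbounded ones, and their signs alternate.

For the cyclic word of a rational function, we may assume after an automorphism
of $\H$ that $f(\infty)\notin P$. Then there are no special faces, and the
product is $1$.
\gap

2. {\em Sufficiency: a partition of the letters.} Let the word be exhausted by
admissible segments $u_1\subset u_2\subset\ldots$. Finite words with product
$1$ are postponed until step 5.

Reduce $u_1$ to normal form. Call each deleted set of three letters a
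{\em triple}. What remains is an alternating sequence of {\em pairs} $aa$ and
$bb$. Now add the new letters of $u_2$ on both sides, and continue the
reduction. If a deletion would remove just one letter of an old pair, shift it
by one place so that it removes both. Then old pairs are deleted whole, and
only from the ends of the sequence of old pairs. Continue with
$u_3,u_4,\ldots$.

In the limit, all letters are divided into {\em classes}: the triples, and the
pairs which are never deleted. Each class consists of equal letters, and gets
the corresponding sign. The spans of two classes are either disjoint, or one
lies between two consecutive letters of the other class. The spans of the pairs
are maximal, and the signs of the pairs alternate. The span of a triple has
product $1$.
\gap

3. {\em The graph.} Put the letters at consecutive integers, and call the
adjacent half-integers {\em gaps}. For each pair, except the leftmost one if
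there is such, draw a vertical ray from the gap just before it. The rays cut
$X$ into strips, each containing one pair, and we give a strip the sign of its
pair. If there are no pairs but there are maximal spans, then there are
infinitely many of them; we treat $X$ as one strip, and give it a sign shared
by infinitely many triples with maximal spans. If there are no maximal spans,
no strips are needed.

The {\em parent} of a triple is the class with the smallest span properly
containing its span, or its strip if there is no such class. For each triple
whose sign differs from that of its parent, join the gaps just before and just
after its span by a semicircle. The semicircles and rays are disjoint in $\H$.
Together with $\R$ they form a locally finite graph, each face of which is
bounded by one simple curve.

The letters of a class lie on one face. A triple is separated from its parent
exactly when their signs differ. Hence every face has letters, all its letters
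are equal, and adjacent faces have different letters. So the faces acquire
signs. By the choice of the signs of the strips, an unbounded face either has
infinitely many letters, or has one pair and finitely many triples.

At most two of our curves end at a gap: one coming from the left, and one going
to the right or upwards. So at a gap between two different letters there is
exactly one. Moreover, the letters of one block lie on different faces. Indeed,
the segment between two consecutive letters of a face is a concatenation of
spans of triples, so its product is $1$. Inside a block such a segment is
alternating, hence empty, and the block would contain two equal adjacent
letters.

Now contract the real interval occupied by each block to a point, and mark
these points. We obtain a graph $N$ in a space homeomorphic to $X$. Its faces
are still bounded by simple curves, and the sectors at its marked vertices
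spell the given word. Its unmarked vertices are the gaps between blocks at
which some curve ends.
\gap

4. {\em The labels.} Orient the edges according to (N2). Assign intervals
$J_i$ to the gaps so that $i$ increases by $1$ across each $a$ and decreases by
$1$ across each $b$. The two ends of a semicircle get the same interval,
because the letters between them have product $1$. Thus each edge gets an
interval. At a marked vertex, all incoming edges have the same interval $J_i$,
and all outgoing edges have $J_{i+1}$. We define $\lambda$ at this vertex as the
common endpoint of these intervals.

The non-real edges, joined at unmarked vertices, form disjoint chains. Each
chain is coherently oriented and has one interval $J_i$. It is not closed,
because its semicircles follow each other from left to right. Let $\lambda$
increase along each chain, with values in $J_i$. We make it tend to an endpoint
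of $J_i$ at those ends of the chain which are marked or infinite, and take an
interior value at the other ends. A real edge has at most one unmarked
endpoint, so $\lambda$ extends to it monotonically, again tending to endpoints
of $J_i$ at marked or infinite ends.

Properties (N1)--(N3) now hold. An unbounded face with finitely many letters
has $3d-1$ of them. They cut its boundary into $3d$ arcs, each of which is
mapped onto a whole interval $J_i$. So $\lambda$ makes exactly $d$ turns, and
(N4) holds. By Lemma 1 this net can be decorated, and Theorem 1 gives a
function with the prescribed word.
\gap

5. It remains to treat a finite word with product $1$. Write it as $uv$, where
$v$ is the last block. The product of $u$ is $v^{-1}$, a non-trivial
alternating product of $a^2$ and $b^2$. By the previous steps $u$ is the word
of some $f\in F$, and $f$ is rational by Picard's theorem. Let $v'$ be its block
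at $\infty$, empty if $f(\infty)\notin P$. Then $uv'=1$ in $G$ by step 1, so
$v'=v$ by uniqueness of the normal form. Thus $uv$ is the cyclic word of $f$,
and it is the word of $f\circ m$ for a suitable automorphism $m$ of $\H$. This
also completes the proof of the second statement. $\Box$

\head{6. Approximation by rational functions.}

\head{Theorem 4.} {\em Let $f$ be a non-constant real meromorphic function
in $\C$, and let $E\subset\bR$ be any set such that $f^{-1}(E)\subset\R$. Then
$f$ is a limit, locally uniform in the spherical metric, of real rational
functions $f_r$ with $f_r^{-1}(E)\subset\bR$. In particular, $F$ is exactly the
set of non-constant limits of rational functions in $F$.}
\gap

The corresponding result for $A$ is \cite[Theorem 2]{Er}. There the
approximating functions also satisfy (\ref{3}), while Theorem 4 makes no claim
about critical values.
\gap

{\em Proof.} For all $r$ outside a countable set, $f$ has no poles on $|z|=r$,
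and neither $\Rea f$ nor $\Ima f$ is constant on this circle. (Otherwise the
real or the imaginary part of $zf'(z)$ would vanish identically.) Fix such $r$,
and let $K=\{z\in X:|z|\leq r\}$. Divide the upper semicircle by points
$z_0=r,z_1,\ldots,z_n=-r$ into open arcs $\sigma_1,\ldots,\sigma_n$, oriented
counterclockwise, on which $\Ima f$ and the tangential derivative of $\Rea f$
have no zeros.

Let $\tau_j$ be the vertical segment from $f(z_j)$ to the real line; it may
reduce to a point. The curve $f(\sigma_j)$ is a graph over an interval. So
$\tau_{j-1}$ traversed backwards, followed by $f(\sigma_j)$ and $\tau_j$, is a
crosscut of the upper or the lower half-plane. Let $Q_j$ be the closure in
$\bC$ of the part of this half-plane on the right of the crosscut.

Attach $Q_1,\ldots,Q_n$ to $K$ one after another, gluing $Q_j$ to $K$ along
$\sigma_j$, and to $Q_{j-1}$ along $\tau_{j-1}$. At each step two closed disks
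are glued along a boundary arc, so the result $K'$ is a closed disk. Define
$p=f$ on $K$, and let $p$ be the inclusion into $\bC$ on each $Q_j$. Along each
seam the two pieces are mapped to opposite sides of its image. The boundary of
$K'$ consists of $[-r,r]$ and the arcs $Q_j\cap\bR$. So
$p(\partial K')\subset\bR$ and $p^{-1}(E)\subset\partial K'$.

Extend $p$ by symmetry to the double of $K'$. This is a sphere containing the
disk $\{|z|\leq r\}$. The map $p$ has finite fibers, and is an
orientation-preserving local homeomorphism outside a finite set. By (U),
$p=f_r\circ\psi_r$, where $f_r$ is a real rational function with
$f_r^{-1}(E)\subset\bR$. In the disk $|z|<r$ we have $f=f_r\circ\psi_r$, so
$\psi_r$ is conformal there. Composing with a real linear-fractional map, we
arrange that
$$\psi_r(0)=0,\qquad\psi_r'(0)=1,\qquad\psi_r(r)=\infty.$$
We finish with a normal family argument, as in \cite{Er}. By Koebe's distortion
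theorem, the $\psi_r$ form a normal family in every fixed disk as $r\to\infty$.
Every limit is a normalized univalent entire function, that is, the identity.
Therefore $f_r=f\circ\psi_r^{-1}\to f$. The last statement of the theorem
follows by taking $E=P$ and using Hurwitz's theorem. $\Box$

\end{document}
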